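# Neutral letters in first-order logic with bounded quantifier alternation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A letter is neutral for a language if inserting or deleting it never affects membership. The Crane Beach conjecture says that, for defining such languages in first-order logic, built-in relations add nothing to the order. It is known to hold for Boolean combinations of $\Sigma_1$-sentences and to fail for full first-order logic. We determine the level at which it breaks down. It holds for Boolean combinations of $\Sigma_2$-sentences with arbitrary built-in relations, and it fails for $\Sigma_3$. The negative result comes from color-coding, the positive one from a kernel for the hitting set problem.

For regular languages, Straubing conjectured that arbitrary built-in relations can be replaced by regular ones without changing the quantifier prefix class. We prove this for $\Sigma_2$, and for $\Sigma_3$ in the presence of a neutral letter.

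**Keywords.** first-order logic, quantifier alternation, neutral letter, color-coding, $\mathrm{AC}^0$.

## 1. Introduction

Let $L$ be a language. A letter $\square$ is *neutral* for $L$ if for all words $u,v$,
$$uv\in L\iff u\square v\in L.$$
For example, $\square$ is neutral for the language defined by
$$\exists x\exists y\,\Big(x<y\wedge Q_ax\wedge Q_ay\wedge\forall z\,(x<z<y\to Q_\square z)\Big).$$
By inserting neutral letters we can move the other letters to arbitrary positions, as long as we keep their order. So one expects that built-in relations such as addition and multiplication are of no use in defining $L$.

For a fragment $F$ of first-order logic FO, let $F[<]$ be the class of languages definable in $F$ with the order. Let $F[\mathrm{arb}]$ be the class definable with arbitrary built-in relations. The *Crane Beach conjecture for $F$* states that every language in $F[\mathrm{arb}]$ with a neutral letter is in $F[<]$, and hence regular. Barrington, Immerman, Lautemann, Schweikardt, and Thérien [5] refuted it for FO. They proved it for $\mathcal B\Sigma_1$, the Boolean combinations of existential sentences. To our knowledge it has remained open where in the alternation hierarchy the conjecture starts to fail, and even whether it holds for $\Sigma_2$. Our first two results answer this.

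**Theorem 1.1.** *Let $L$ be a language with a neutral letter. If $L\in\mathcal B\Sigma_2[\mathrm{arb}]$, then $L\in\mathcal B\Sigma_2[<]$. If $L\in\Sigma_2[\mathrm{arb}]$, then $L\in\Sigma_2[<]$.*

**Theorem 1.2.** *The class $\Sigma_3[\mathrm{arb}]$ contains a nonregular language with a neutral letter.*

Thus the conjecture is true on the first two levels of the hierarchy and false on all others.

Both proofs use tools from the work of Chen, Flum, and Huang [7] on quantifier rank. They showed that color-coding [2], together with built-in arithmetic, expresses the existence of $k$ elements with a number of quantifiers independent of $k$. The formula guesses a hash function and then finds one element of each color. If $k$ grows with the input, this takes the prefix $\exists\forall\exists$. We show that this suffices to define the complement of a binary counter language of the kind used in [5], which gives Theorem 1.2.

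The second tool of [7] is a kernel for the hitting set problem. We use it to show that neither hashing nor any other use of built-in relations helps below $\Sigma_3$. If the letters of a word are placed far apart at random, then a $\Sigma_2$-sentence can certify the presence of only boundedly many of them.

What remains of the Crane Beach conjecture on the higher levels? Straubing [14] conjectured that every *regular* language in $F[\mathrm{arb}]$ is in $F[\mathrm{reg}]$, where only regular built-in relations are allowed. This is known for FO [4] and for the first level of the hierarchy [10, 14]. The strongest result we know for the second level is due to Barloy, Cadilhac, Paperman, and Zeume [3]. They proved that a regular language in $\Sigma_2[\mathrm{arb}]$ with a neutral letter is in $\Sigma_2[<]$. Theorem 1.1 removes regularity from their result and extends it to $\mathcal B\Sigma_2$. We can also remove the neutral letter instead, or go up one level.

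**Theorem 1.3.** *Let $L$ be a regular language.*

1. *If $L\in\Sigma_2[\mathrm{arb}]$, then $L\in\Sigma_2[\mathrm{reg}]$.*
2. *If $L\in\Sigma_3[\mathrm{arb}]$ and $L$ has a neutral letter, then $L\in\Sigma_3[<]$.*

The proof combines our analysis of $\Sigma_2$-sentences with Boppana's bound on average sensitivity [6] and a theorem of Place and Zeitoun [12]. The idea of counting positions that are determined by other positions is central in [3]. It goes back to lower bounds for depth-three circuits [8, 11].

**Organization of the paper.** In Section 2 we prove Theorem 1.2. Section 3 contains our main tool, which allows us to erase letters without falsifying a $\Sigma_2$-sentence. We derive Theorem 1.1 from it in Section 4 and prove Theorem 1.3 in Section 5. Section 6 lists some open problems.

**Some logic preliminaries.** We set $[n]:=\{0,\dots,n-1\}$. A word of length $n$ is viewed as a structure with universe $[n]$ and a unary relation $Q_a$ for each letter $a$. A *numerical predicate* of arity $r\ge0$ assigns to every $n$ a subset of $[n]^r$. It is *regular* if a finite automaton recognizes its tuples when they are given as marked positions in the word $1^n$. In $F[\mathrm{arb}]$ all numerical predicates may occur in atomic formulas, and in $F[\mathrm{reg}]$ the regular ones.

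The classes $\Sigma_0=\Pi_0$ consist of the quantifier-free formulas. The class $\Sigma_{r+1}$ is the closure of $\Pi_r$ under $\wedge$, $\vee$, $\exists$, and $\Pi_{r+1}$ is defined dually. By $\mathcal B\Sigma_r$ we denote the Boolean combinations of $\Sigma_r$-sentences. On nonempty words every $\Sigma_r$-formula has a prenex form in $\Sigma_r$. When we count variables, we refer to this form.

Throughout, $A$ is a finite alphabet and $\square\notin A$. A *padding* of $v\in A^*$ is a word obtained from $v$ by inserting letters $\square$. A language $L$ over $A\cup\{\square\}$ with neutral letter $\square$ consists of the paddings of the words in $L_0:=L\cap A^*$. If we relativize all quantifiers to $\neg Q_\square$, a definition of $L_0$ in $\Sigma_r[<]$ or $\mathcal B\Sigma_r[<]$ becomes a definition of $L$ in the same class.

Subwords need not be contiguous. An *occurrence* of $u$ in $v$ is a set of positions of $v$ whose letters, read from left to right, spell $u$.

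## 2. Color-coding and a counterexample in $\Sigma_3$

In this section we prove Theorem 1.2. For a word of length $n$ put $\lambda:=\lfloor\log_2n\rfloor$. We need the following standard form of color-coding.

**Lemma 2.1.** *Let $n$ be sufficiently large and $1\le j\le\lambda+1$. There are functions $f_{j,p,q}:[n]\to[j]$, for $p,q\in[n]$, such that every $j$-element subset of $[n]$ is mapped bijectively onto $[j]$ by one of them.*

*Proof:* A random function is bijective on a given $j$-element set with probability $j!/j^j\ge e^{-j}\ge n^{-3/2}$. Hence $n^2$ independent random functions all fail on this set with probability at most $e^{-\sqrt n}$. There are only $n^{O(\log n)}$ sets to consider. $\Box$

The next result is the counting formula of [7], with the conjunction over all colors replaced by a universal quantifier.

**Lemma 2.2.** *There is a $\Sigma_3$-formula $\mathrm{count}(x,y,j)$ with numerical predicates that, in all sufficiently long words, expresses: $j\le\lambda+1$, and exactly $j$ positions strictly between $x$ and $y$ carry a letter other than $\square$.*

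*Proof:* Let $\nu(z)$ abbreviate $x<z<y\wedge\neg Q_\square z$. For $j=0$ we use $\forall z\,\neg\nu(z)$. For $1\le j\le\lambda+1$ we use
$$\begin{aligned}\exists p\exists q\,\Big(&\forall z\forall z'\big(\nu(z)\wedge\nu(z')\wedge f_{j,p,q}(z)=f_{j,p,q}(z')\to z=z'\big)\\ &\wedge\ \forall i\,\big(i<j\to\exists z\,(\nu(z)\wedge f_{j,p,q}(z)=i)\big)\Big).\end{aligned}$$
The statements about $f_{j,p,q}$ and about the range of $j$ are numerical predicates. The formula says that some $f_{j,p,q}$ maps the set defined by $\nu$ bijectively onto $[j]$. By Lemma 2.1 this holds exactly if the set has $j$ elements. $\Box$

*Proof of Theorem 1.2:* Let $A:=\{0,1,\#\}$. Let $L_0$ consist of the words
$$\#\,c_0\,\#\,c_1\,\#\cdots\#\,c_{2^k-1}\,\#\qquad(k\ge1),$$
where $c_i$ is the $k$-bit representation of $i$, least significant bit first. Let $L$ be the set of their paddings. The lengths of the words in $L_0$ form an infinite set with no infinite arithmetic progression. So neither $L$ nor its complement is regular. We show that the complement is in $\Sigma_3[\mathrm{arb}]$. Words of bounded length can be listed in a $\Sigma_1$-sentence, so we only consider long words.

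Take a padding of length $n$ of a word $w\in A^*$. A *block* of $w$ is the factor between two consecutive letters $\#$. Since $2^k\le n$ implies $k\le\lambda$, we have $w\in L_0$ if and only if the following conditions hold.

- (C1) The word $w$ starts and ends with $\#$ and has at least one block. No block is empty, the first block contains no $1$, and the last block is the only one without a $0$.
- (C2) No block has more than $\lambda$ letters.
- (C3) Consecutive blocks have the same length.
- (C4) If $c,c'$ are consecutive blocks, then their $j$th letters differ exactly if no $0$ occurs in $c$ before its $j$th letter.

Condition (C1) is a Boolean combination of $\Sigma_2$-sentences that use only the order, so its negation is in $\Sigma_3$. For the other conditions we use these sentences.

- For (C2): there are $x<y$ with no $\#$ between them and $\mathrm{count}(x,y,\lambda+1)$.
- For (C3): there are consecutive positions $x<y<z$ of the letter $\#$ and numbers $j\ne j'$ with $\mathrm{count}(x,y,j)$ and $\mathrm{count}(y,z,j')$.
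- For (C4): there are such $x<y<z$, positions $x'\in(x,y)$ and $y'\in(y,z)$ carrying bits, and a number $j$ with $\mathrm{count}(x,x',j)$ and $\mathrm{count}(y,y',j)$, such that the bits at $x'$ and $y'$ violate the rule in (C4).

Apart from $\mathrm{count}$, the matrices of these sentences are Boolean combinations of $\Sigma_1$-formulas. So all three are in $\Sigma_3$. Each of them implies $w\notin L_0$. Conversely, if $w\notin L_0$, then the first condition that fails is detected by its sentence. The disjunction of the four sentences therefore defines the complement of $L$. $\Box$

## 3. $\Sigma_2$-sentences and hitting sets

The first half of the formula in Lemma 2.2 is in $\Sigma_2$. It says that there are *at most* $j$ letters, and this stays true when letters are erased. We now show that, up to a bounded number of exceptional letters, all $\Sigma_2$-sentences behave in this way.

**Definition 3.1.** A *$k$-constraint* on words of length $n$ is a set $\mathcal C$ of partial functions from $[n]$ to the alphabet, each defined on at most $k$ positions. A word *satisfies* $\mathcal C$ if it extends no $\sigma\in\mathcal C$.

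Consider a formula with at most $k$ variables and arbitrary numerical predicates, and fix the values of its free variables. If it is in $\Pi_1$, then on words of length $n$ it defines a $k$-constraint: we forbid every assignment of letters to the positions of the variables that falsifies the matrix. If it is in $\Sigma_2$, then it is a disjunction of at most $n^k$ such constraints. Both statements remain true if we fix the letters outside some interval and regard only the interval as the input.

A *hitting set* of a family of sets $\mathcal H$ is a set that intersects every member of $\mathcal H$. We write $K_m(\mathcal H)$ for the union of all inclusion-minimal hitting sets of size at most $m$.

**Lemma 3.2.** *For $k,m\ge1$ there is a number $g(k,m)$ such that every family $\mathcal H$ of sets of size at most $k$ satisfies $|K_m(\mathcal H)|\le g(k,m)$. If $X$ is a hitting set of $\mathcal H$ with $|X|\le m$, then so is $X\cap K_m(\mathcal H)$.*

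*Proof:* The second claim holds because $X$ contains a minimal hitting set. The kernel in [7, Section 3] gives the first claim with $g(k,m)=k\cdot m^k$. For our purposes a direct bound also suffices. Branching on the elements of a set that has not yet been hit produces all minimal hitting sets of size at most $m$ in a tree with at most $k^m$ leaves. This gives $g(k,m)=m\cdot k^m$. $\Box$

Let $v=a_0\cdots a_{m-1}\in A^*$ be nonempty and $n\ge m$. Fix disjoint intervals $I_0<\dots<I_{m-1}$ in $[n]$, each of size $\lfloor n/m\rfloor$. A *placement* of $v$ is a tuple of positions $p_i\in I_i$. In a *random placement* the $p_i$ are independent and uniform. For $S\subseteq[m]$ let $x_S$ be the word of length $n$ that has $a_i$ at position $p_i$ for every $i\in S$, and $\square$ everywhere else.

**Definition 3.3.** A placement is *good* for a $k$-constraint $\mathcal C$ if there is a set $Z\subseteq[m]$ with $|Z|\le k(k+1)$ such that, whenever $Z\cap S\subseteq T\subseteq S\subseteq[m]$,
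$$x_S\text{ satisfies }\mathcal C\ \Longrightarrow\ x_T\text{ satisfies }\mathcal C.$$

The point is that the bound on $Z$ does not depend on $v$.

**Theorem 3.4.** *For all $k,m\ge1$ there is a constant $\gamma$ with the following property. For every $v\in A^m$, every $n\ge m$, and every $k$-constraint $\mathcal C$ on words of length $n$, a random placement of $v$ is good for $\mathcal C$ with probability at least $1-\gamma\, n^{-(k+1)}$.*

*Proof:* Fix a placement. For $R\subseteq[m]$ with $|R|\le k$, let $\mathcal C_R$ consist of those $\sigma\in\mathcal C$ that assign $a_i$ to $p_i$ for all $i\in R$ and assign $\square$ to every other position of their domain. We set
$$\mathcal H_R:=\{\sigma^{-1}(\square)\mid\sigma\in\mathcal C_R\}\qquad\text{and}\qquad K_R:=K_m(\mathcal H_R).$$
Note that $K_R$ depends only on the positions $p_i$ with $i\in R$. Let
$$Z:=\{i\in[m]\mid p_i\in K_R\text{ for some }R\text{ with }i\notin R\}.$$

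*Claim 1.* The implication in Definition 3.3 holds for $Z$.

*Proof of Claim 1:* Let $Z\cap S\subseteq T\subseteq S$. Suppose that $x_S$ satisfies $\mathcal C$ and that $x_T$ extends some $\sigma\in\mathcal C$. Then $\sigma\in\mathcal C_R$ for some $R\subseteq T$.

The word $x_S$ has the letter $a_i$ at $p_i$ for all $i\in R$, but it extends no member of $\mathcal C_R$. Hence $\{p_i\mid i\in S\}$ is a hitting set of $\mathcal H_R$. By Lemma 3.2 there is an $i\in S$ with $p_i\in K_R$ and $\sigma(p_i)=\square$. Since $x_T$ extends $\sigma$, we have $i\notin T$, and in particular $i\notin R$. But then $i\in Z\cap S\subseteq T$, a contradiction. $\dashv$

*Claim 2.* For a random placement, $\Pr\big[|Z|>k(k+1)\big]\le\gamma\,n^{-(k+1)}$.

*Proof of Claim 2:* Suppose $|Z|>k(k+1)$. Pick $i_0\in Z$ and a set $R_0$ witnessing this, and discard $i_0$ and the elements of $R_0$. Continue with the remaining elements of $Z$. Each step discards at most $k+1$ elements. So we obtain distinct $i_0,\dots,i_k$ and sets $R_0,\dots,R_k$ such that for all $j\le k$,
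$$p_{i_j}\in K_{R_j}\qquad\text{and}\qquad R_j\cap\{i_j,i_{j+1},\dots,i_k\}=\emptyset.\tag{1}$$

Now fix indices and sets that satisfy the second condition in (1). There are at most $(m2^m)^{k+1}$ ways to do so. Reveal first all positions other than $p_{i_0},\dots,p_{i_k}$, and then these in order. When $p_{i_j}$ is revealed, the set $K_{R_j}$ is already determined. Thus the first condition in (1) holds for all $j$ with probability at most
$$\left(\frac{g(k,m)}{\lfloor n/m\rfloor}\right)^{k+1}.$$
A union bound proves the claim. $\dashv$

The theorem follows from the two claims. $\Box$

In particular, for fixed $k$ and $v$, a random placement is good for all members of a given family of $O(n^k)$ many $k$-constraints with probability $1-O(1/n)$.

## 4. The Crane Beach conjecture for $\mathcal B\Sigma_2$

Theorem 3.4 suggests the following relation on words.

**Definition 4.1.** Let $b\ge1$ and $u,v\in A^*$. We write $v\succeq_bu$ if every set of at most $b$ positions of $v$ is contained in an occurrence of $u$ in $v$. A language $C\subseteq A^*$ is *$b$-closed* if $v\in C$ and $v\succeq_bu$ imply $u\in C$.

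The relation $\succeq_b$ is reflexive and transitive. The empty word is related only to itself.

**Lemma 4.2.** *Every infinite sequence $v_0,v_1,\dots$ of words in $A^*$ has indices $i<j$ with $v_j\succeq_bv_i$.*

*Proof:* We first recall why the subword-closed languages over a finite alphabet $B$ are well-quasi-ordered by inclusion. Each of them is a finite union of products of *atoms*, where an atom is a set $\{\varepsilon,a\}$ with $a\in B$ or a set $D^*$ with $D\subseteq B$ (see [1]). There are finitely many atoms, and all of them contain $\varepsilon$. So Higman's lemma [9] shows that the products are well-quasi-ordered by inclusion. A second application gives the same for their finite unions.

We may assume that all $v_i$ are nonempty. A *marking* of a word $v$ attaches to each position a subset of $[b]$, so that every element of $[b]$ is used exactly once. It is a word over $B:=A\times2^{[b]}$. Let $D(v)$ be the set of words over $B$ that have no marking of $v$ as a subword. This set is subword-closed. Hence there are $i<j$ with $D(v_i)\subseteq D(v_j)$.

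A marking of $v_j$ is not in $D(v_j)$, so it has some marking of $v_i$ as a subword. This subword uses all elements of $[b]$ and therefore includes all marked positions. As the marking of $v_j$ was arbitrary, $v_j\succeq_bv_i$. $\Box$

**Proposition 4.3.** *Every $b$-closed language is in $\Sigma_2[<]$.*

*Proof:* Let $C$ be $b$-closed. By Lemma 4.2 there are finitely many words $u_1,\dots,u_r\notin C$ such that
$$v\notin C\iff v\succeq_bu_i\text{ for some }i.$$
For fixed $u$, let $\mathrm{occ}_u(\bar y)$ be the quantifier-free formula saying that the increasing tuple $\bar y$ is an occurrence of $u$. Then $v\succeq_bu$ holds if and only if $v$ satisfies
$$\exists\bar y\;\mathrm{occ}_u(\bar y)\ \wedge\ \forall x_1\dots\forall x_b\,\exists\bar y\,\Big(\mathrm{occ}_u(\bar y)\wedge\bigwedge_i\bigvee_jx_i=y_j\Big).$$
So the complement of $C$ is in $\Pi_2[<]$. $\Box$

*Proof of Theorem 1.1:* Let $L$ be defined by a Boolean combination of $\Sigma_2$-sentences $\varphi_1,\dots,\varphi_r$, each with at most $k$ variables, where $r,k\ge1$. Set $L_0:=L\cap A^*$ and $b:=r\cdot k(k+1)$.

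*Claim.* For every chain $v_0\succeq_bv_1\succeq_b\dots\succeq_bv_t$ there are paddings $y_0,\dots,y_t$ of these words such that every $\varphi_i$ that holds in $y_j$ also holds in $y_{j+1}$.

*Proof of the claim:* We may assume that $m:=|v_0|\ge1$. On words of length $n$, the sentences $\varphi_i$ give rise to at most $rn^k$ many $k$-constraints. By Theorem 3.4, for large $n$ some placement of $v_0$ is good for all of them.

We construct sets $[m]=S_0\supseteq S_1\supseteq\dots\supseteq S_t$ such that $S_j$ is an occurrence of $v_j$ in $v_0$, and put $y_j:=x_{S_j}$. Suppose $S_j$ is given. For each $\varphi_i$ that holds in $x_{S_j}$, choose one of its constraints that $x_{S_j}$ satisfies, together with the set $Z$ from Definition 3.3. These sets contain at most $b$ elements of $S_j$ altogether. As $v_j\succeq_bv_{j+1}$, some occurrence $S_{j+1}\subseteq S_j$ of $v_{j+1}$ contains all these elements. Then $x_{S_{j+1}}$ still satisfies the chosen constraints. $\dashv$

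If $L$ is defined by a single $\Sigma_2$-sentence, the claim shows that $L_0$ is $b$-closed. So $L_0\in\Sigma_2[<]$ by Proposition 4.3, and hence $L\in\Sigma_2[<]$.

For the general case, call a chain $v_0\succeq_b\dots\succeq_bv_t$ *alternating* if $v_j\in L_0$ holds exactly for the even $j$. Along the paddings given by the claim, the set of true sentences $\varphi_i$ never shrinks. In an alternating chain it changes at every step. Therefore $t\le r$. Let
$$C_t:=\{u\mid v_t\succeq_bu\text{ for some alternating chain }v_0\succeq_b\dots\succeq_bv_t\}.$$
Each $C_t$ is $b$-closed. Moreover $L_0\subseteq C_0$, $C_0\supseteq C_1\supseteq\cdots$, and $C_{r+1}=\emptyset$.

Let $u\in C_t\setminus C_{t+1}$, witnessed by a chain ending in $v_t$. Then $u\in L_0$ if and only if $v_t\in L_0$, since otherwise $u$ would extend the chain. Consequently,
$$L_0=\bigcup_{t\le r,\ t\text{ even}}(C_t\setminus C_{t+1}).$$
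By Proposition 4.3 we get $L_0\in\mathcal B\Sigma_2[<]$, and hence $L\in\mathcal B\Sigma_2[<]$. $\Box$

## 5. Straubing's conjecture for $\Sigma_2$ and $\Sigma_3$

By Theorem 1.2, the argument of Section 4 cannot extend to $\Sigma_3$ for all languages. In a regular language, however, we can repeat a factor so often that the leading existential quantifiers cannot control all its copies. We make this precise with two known results.

Let $\alpha:B^*\to M$ be the syntactic morphism of a regular language $L\subseteq B^*$. Choose $\omega\ge1$ such that $s^\omega$ is idempotent for all $s\in M$. For a class $\mathcal K$ of languages, $(s,t)\in M^2$ is a *$\mathcal K$-pair* if every language in $\mathcal K$ that contains $\alpha^{-1}(s)$ intersects $\alpha^{-1}(t)$.

**Theorem 5.1** (Place and Zeitoun [12]). *Let $\mathcal K$ be a class of regular languages over $B$ that contains $\emptyset$ and $B^*$ and is closed under union, intersection, and left and right quotients by words. Assume that for every $\mathcal K$-pair $(s,t)$ and all $g,h\in M$,*
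$$g\,s^{\omega+1}h\in\alpha(L)\ \Longrightarrow\ g\,s^\omega t\,s^\omega h\in\alpha(L).\tag{2}$$
*Then $L$ is a finite union of languages $K_0a_1K_1\cdots a_rK_r$ with $K_i\in\mathcal K$ and $a_i\in B$.*

The classes $\Pi_1[\mathrm{reg}]$ and $\Pi_2[<]$ have the required closure properties. For them the conclusion gives $L\in\Sigma_2[\mathrm{reg}]$ and $L\in\Sigma_3[<]$, respectively. To see this, quantify the positions of the $a_i$ existentially and relativize the definitions of the $K_i$ to the intervals between them. A regular predicate stays regular under this relativization.

**Theorem 5.2** (Boppana [6]). *Fix $d$. If $f:\{0,1\}^N\to\{0,1\}$ is computed by a circuit of depth $d$ and size $S\ge2$, then for uniform $z$,*
$$\sum_{i=1}^N\Pr\big[f(z)\ne f(z\oplus e_i)\big]=O\big((\log S)^{d-1}\big).$$
*Here $z\oplus e_i$ is $z$ with its $i$th bit flipped.*

We use it to find a block on which the witnesses of a sentence hardly depend.

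**Lemma 5.3.** *For every sentence $\varphi=\exists\bar y\,\psi(\bar y)$ with arbitrary numerical predicates there is a constant $c$ such that the following holds for all large $n$. Let $W$ be a random word of length $n$ that consists of fixed letters and $N$ independent random blocks at fixed places. Suppose that every outcome of $W$ satisfies $\varphi$. Then we can choose one block, outcomes for all other blocks, and a tuple $\bar p$ such that $\psi(\bar p)$ holds with probability at least $1-(\log n)^c/N$ over the chosen block.*

*Proof:* Let $J(W)$ be the lexicographically least tuple that satisfies $\psi$ in $W$. It has $O(\log n)$ bits. Each bit is computed by a circuit of polynomial size and constant depth, with bounds that depend only on $\varphi$.

Draw two independent samples for every block. For $z\in\{0,1\}^N$, let $W_z$ use the first or the second sample in block $i$ according to $z_i$. Once the samples are fixed, every atomic statement about a letter of $W_z$ is a constant or a literal in $z$. So Theorem 5.2 applies to each bit of $J(W_z)$.

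For uniform $z$, the pair $(W_z,W_{z\oplus e_i})$ is distributed like $(W,W^{(i)})$, where $W^{(i)}$ arises from $W$ by resampling block $i$. Averaging over the samples and summing over the bits of $J$, we obtain
$$\sum_{i=1}^N\Pr\big[J(W)\ne J(W^{(i)})\big]\le(\log n)^c.$$
Hence some term of the sum is at most $\eta:=(\log n)^c/N$. By averaging, we can fix the other blocks so that this bound still holds. Then $J(W)$ and $J(W^{(i)})$ are independent and identically distributed, and they agree with probability at least $1-\eta$. So some value $\bar p$ has probability at least $1-\eta$. $\Box$

Both parts of Theorem 1.3 use the same test words. Given $g,h,s\in M$, choose words $w_g,w_h,u$ with these values under $\alpha$, and let
$$W:=w_g\,\big(u^\omega X_1u^{2\omega-1}\big)\cdots\big(u^\omega X_Nu^{2\omega-1}\big)\,u^{\omega+1}w_h.\tag{3}$$
If every block $X_i$ has value $s$, then $W$ has value $gs^{\omega+1}h$. If one block has value $t$ and all others have value $s$, then $W$ has value $gs^\omega ts^\omega h$.

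*Proof of Theorem 1.3 (1):* Let $L\subseteq B^*$ be defined by $\exists\bar y\,\psi(\bar y)$ with $\psi\in\Pi_1$ and at most $k$ variables. We verify (2) for a $\Pi_1[\mathrm{reg}]$-pair $(s,t)$.

Let $K$ be the set of words $v$ such that, for every set of at most $k$ positions of $v$, some word of length $|v|$ and value $s$ agrees with $v$ on these positions. For fixed letters $a_1,\dots,a_k$, consider the statement

> some word of this length and of value $s$ has $a_1,\dots,a_k$ at positions $x_1,\dots,x_k$.

It is a regular numerical predicate, because an automaton can guess the word. The same holds for the version without positions. Hence $K\in\Pi_1[\mathrm{reg}]$. As $K$ contains $\alpha^{-1}(s)$, it contains a word $v$ of value $t$. If $v$ is empty, then $s=t$ and (2) is trivial. So let $v$ be nonempty.

Assume $gs^{\omega+1}h\in\alpha(L)$. In (3), choose each $X_i$ uniformly among the words of length $|v|$ and value $s$. Then $W$ has length $n=O(N)$ and always lies in $L$. We apply Lemma 5.3. The chosen block has a bounded number of outcomes, all equally likely. So for large $N$ the formula $\psi(\bar p)$ holds for every one of them.

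As a condition on this block, $\psi(\bar p)$ is a $k$-constraint. If $v$ extended one of its forbidden partial functions, then, as $v\in K$, so would some outcome of the block. Thus $v$ satisfies the constraint. Putting $v$ into the block yields a word of $L$ with value $gs^\omega ts^\omega h$. This proves (2), and Theorem 5.1 gives $L\in\Sigma_2[\mathrm{reg}]$. $\Box$

*Proof of Theorem 1.3 (2):* Let $L$ be defined by $\exists\bar y\,\psi(\bar y)$ with $\psi\in\Pi_2$ and at most $k$ variables. We apply Theorem 5.1 to $L_0:=L\cap A^*$, with syntactic morphism $\alpha:A^*\to M$. The value of a padding is understood to be the value of the padded word.

Let $(s,t)$ be a $\Pi_2[<]$-pair and $b:=3k(3k+1)$. The language
$$C:=\{u\mid v\succeq_bu\text{ for some }v\in\alpha^{-1}(t)\}$$
is $b$-closed and contains $\alpha^{-1}(t)$. By Proposition 4.3 its complement is in $\Pi_2[<]$. This complement is disjoint from $\alpha^{-1}(t)$, so it cannot contain $\alpha^{-1}(s)$. Thus there are words $u,v$ with
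$$\alpha(u)=s,\qquad\alpha(v)=t,\qquad v\succeq_bu.$$
As before we may assume that $m:=|v|\ge1$.

Suppose that (2) fails for $g,h$. Let $\ell$ be large. In (3) take $N:=\ell$ independent blocks of length $\ell$, each generated as follows. Choose a random placement of $v$ in $[\ell]$ and, independently, a uniformly random occurrence $T$ of $u$ in $v$. The block is $x_T$, which is a padding of $u$. Then $W$ has length $n\le\ell^3$ and always lies in $L$. By Lemma 5.3 we can fix all blocks but one, and a tuple $\bar p$, so that
$$\Pr\big[\neg\psi(\bar p)\big]\le(\log n)^c/\ell.\tag{4}$$

As a condition on the remaining block, the $\Sigma_2$-formula $\neg\psi(\bar p)$ is a disjunction of at most $n^k\le\ell^{3k}$ many $k$-constraints. We regard them as $3k$-constraints on words of length $\ell$. By Theorem 3.4, with probability at least $1/2$ the placement of $v$ is good for all of them. Fix such a placement.

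If we put $x_{[m]}$, a padding of $v$, into the block, the resulting word has value $gs^\omega ts^\omega h$ and is not in $L$. So it satisfies $\neg\psi(\bar p)$, that is, $x_{[m]}$ satisfies one of the constraints. Let $Z$ be the corresponding set from Definition 3.3. Since $|Z|\le b$ and $v\succeq_bu$, some occurrence $T$ of $u$ contains $Z$. Then $x_T$ satisfies the same constraint. This occurrence is chosen with probability at least $2^{-m}$. Hence
$$\Pr\big[\neg\psi(\bar p)\big]\ge2^{-m-1}.$$
As $m$ does not depend on $\ell$, this contradicts (4) for large $\ell$. So (2) holds. By Theorem 5.1 we have $L_0\in\Sigma_3[<]$, and hence $L\in\Sigma_3[<]$. $\Box$

Membership of a regular language in $\mathcal B\Sigma_2[<]$ and in $\Sigma_3[<]$ is decidable [13]. Thus Theorems 1.1 and 1.3 yield:

**Corollary 5.4.** *Given a finite automaton for a language with a neutral letter, one can decide whether the language is in $\mathcal B\Sigma_2[\mathrm{arb}]$, and whether it is in $\Sigma_3[\mathrm{arb}]$.*

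## 6. Conclusions

The Crane Beach conjecture holds for $\Sigma_2$ and $\mathcal B\Sigma_2$, and fails from $\Sigma_3$ on. The boundary lies exactly at the prefix that color-coding needs to certify the presence of unboundedly many letters. Our counterexample is a $\Sigma_3$-language whose complement we have only placed in $\Pi_3$. Is every language with a neutral letter in $\Sigma_3[\mathrm{arb}]\cap\Pi_3[\mathrm{arb}]$ regular?

We have not settled Straubing's conjecture for the whole hierarchy. Our proofs for $\mathcal B\Sigma_2$ and $\Sigma_3$ need the neutral letter, and they do not cover $\mathcal B\Sigma_3$ or any higher level. Lemma 5.3 applies on every level. To reach $\Sigma_4$, one would need an analogue of Theorem 3.4 for $\Sigma_3$-sentences. By Theorem 1.2, such an analogue has to make use of regularity.
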